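\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\e{{\rm e}}
\newcommand\dd{{\rm d}}
\newcommand\ddt{\frac{\dd}{\dd t}}
\newcommand\de{\partial}
\newcommand\eps{\varepsilon}
\newcommand\ZZ{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\RR{\mathbb R}
\newcommand\sfd{\mathsf d}
\newcommand\sfE{\mathsf E}
\newcommand\sfK{\mathsf K}
\newcommand\cG{\mathcal G}
\newcommand\cN{\mathcal N}
\newcommand\jb[1]{\langle #1\rangle}
\DeclareMathOperator\sgn{sgn}

\begin{document}
\title[3D stratified Couette flow at all Richardson numbers]{Sharp linear decay and an improved transition threshold\\ for the 3D stably stratified Couette flow}
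\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boussinesq equations on $\TT\times\RR\times\TT$ near the stably stratified Couette flow. For the linearized problem we obtain sharp inviscid damping and enhanced dissipation rates for every positive Richardson number, viscosity $\nu\ge0$ and diffusivity $\kappa\ge0$. We also determine the lift-up amplification up to an absolute factor.

For the nonlinear problem we prove that $H^4$ perturbations of size $\min\{\nu,\kappa\}^{\gamma}$, $\gamma>5/7$, give global solutions that return to the steady state, for every positive Richardson number and every fixed Prandtl number. The previous exponent on this domain was $11/12$. It required $\nu=\kappa$, Richardson number above $1/4$, and a zero-mean condition on the data.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
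Shear flows in the atmosphere, the oceans and stars are usually layered by temperature, and in these media heat and momentum can diffuse at very different rates. The basic model for such flows is the Boussinesq system
\[
\de_tV+V\cdot\nabla V+\nabla P=\nu\Delta V+\mathfrak g\vartheta\hat y,\qquad
\de_t\vartheta+V\cdot\nabla\vartheta=\kappa\Delta\vartheta,\qquad \nabla\cdot V=0 .
\]
Its unknowns are the velocity $V$, the pressure $P$ and the temperature $\vartheta$. The parameters are the viscosity $\nu$, the thermal diffusivity $\kappa$ and the gravity constant $\mathfrak g>0$. We write $\mu:=\min\{\nu,\kappa\}$ throughout.

\subsection{The stably stratified Couette flow}
Let $(x,y,z)\in\TT\times\RR\times\TT$, with $\TT=\RR/2\pi\ZZ$. For $\alpha>0$, the pair $V=(y,0,0)$, $\vartheta=1+\alpha y$ is a steady state. If $V=(y,0,0)+u$ and $\vartheta=1+\alpha y-\sqrt{\alpha/\mathfrak g}\,\theta$, then $f=(u,\theta)$ solves
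\begin{equation}\label{eq:NL}
\begin{cases}
\de_tu+y\de_xu+u^2\hat x+u\cdot\nabla u+\nabla P=\nu\Delta u-\beta\theta\hat y,\qquad\nabla\cdot u=0,\\
\de_t\theta+y\de_x\theta-\beta u^2+u\cdot\nabla\theta=\kappa\Delta\theta,
\end{cases}
\end{equation}
where $\beta^2=\alpha\mathfrak g$ is the Richardson number. The \emph{linearized system} is \eqref{eq:NL} without $u\cdot\nabla u$ and $u\cdot\nabla\theta$. We denote by $f_0$ the average of $f$ in $x$, called the \emph{streak}, and set $f_{\neq}=f-f_0$.

\subsubsection{The lift-up effect}
When $\beta=0$, the forcing of $u^1_0$ by $u^2_0$ amplifies streaks by a factor of order $\nu^{-1}$ \cite{EP75}. This is why the stability theory for the homogeneous Couette flow stops at data of size $\nu$ \cite{WZ21}. Coti Zelati and Del Zotto \cite{CZDZ} showed that buoyancy suppresses this growth for $H^4$ data. They also proved the linear estimate
\begin{equation}\label{eq:old}
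\|(u^1,u^3)_{\neq}\|_{L^2}+\jb t^{3/2}\|u^2_{\neq}\|_{L^2}+\jb t^{1/2}\|\theta_{\neq}\|_{L^2}\lesssim\e^{-\lambda t^3/24}\|f_{\neq}(0)\|_{H^3},
\end{equation}
with some $\lambda<\mu$, provided $\beta>1/2$ and $\max\{\nu,\kappa\}<(4\beta-1)\mu$.

With Widmayer \cite{CZDZW}, they then proved nonlinear stability for data of size $\nu^{11/12}$ in $H^7\cap W^{11,1}$ with zero mean in $(x,z)$, when $\nu=\kappa$ and $\beta>1/2$. The exponent becomes $8/9$ if $\beta\gtrsim\nu^{-1/2}$. To our knowledge these are the best results for \eqref{eq:NL} on $\TT\times\RR\times\TT$. On $\TT\times\RR^2$, where dispersion is stronger, Chen and Zhang \cite{CZ26} reached the exponent $2/3+$ for all $\beta>0$ and comparable $\nu,\kappa$, with the damping rate $\jb t^{-1}$ for $u^2_{\neq}$. Related thresholds for rotating fluids are obtained in \cite{LSWWZ,HLSWX}.

\subsection{Main results}
The first theorem removes both hypotheses from \eqref{eq:old}. For $r\ge1$ and $t\geq0$ let
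\[
\sfd(r)=\begin{cases}r^{-1/2},&\beta>1/2,\\ r^{-1/2}(1+\log r),&\beta=1/2,\\ r^{-1/2+\sqrt{1/4-\beta^2}},&0<\beta<1/2,\end{cases}
\qquad
t_*=\begin{cases}t,&\nu\le\kappa,\\ \min\{t,(\nu-\kappa)^{-1/3}\},&\nu>\kappa.\end{cases}
\]

\begin{theorem}[Sharp linear decay]\label{thm:lin}
Let $\beta>0$ and $\nu,\kappa\ge0$. Solutions of the linearized system satisfy
\begin{equation}\label{eq:lin}
\|(u^1,u^3)_{\neq}(t)\|_{L^2}+\frac{\jb t\,\|u^2_{\neq}(t)\|_{L^2}}{\sfd(\jb t)}+\frac{\|\theta_{\neq}(t)\|_{L^2}}{\sfd(\jb{t_*})}
\le C_\beta\,\e^{-\mu(t+t^3/12)}\|f_{\neq}(0)\|_{H^{5/2}}
\end{equation}
for all $t\ge0$, where $C_\beta$ depends only on $\beta$.
\end{theorem}

\begin{remark}
Proposition \ref{prop:opt} shows that the constant $\mu/12$ is optimal for all $\beta,\nu,\kappa$, that the algebraic rates cannot be improved, and that $t_*$ cannot be replaced by $t$. The function $\sfd$ is the two-dimensional inviscid rate of Hartman \cite{H75} and Yang and Lin \cite{YL18}; see also \cite{BCZD}. That the temperature need not decay when $\kappa=0<\nu$ is known in two dimensions \cite{MSZ}.
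\end{remark}

For streaks, write $h=(u^2,u^3,\theta)$. Define the \emph{lift-up gain} $\cG$ as the supremum of $\|u^1_0(t)\|_{L^2}$ over all $t\ge0$ and all solutions of the linearized system with $u^1_0(0)=0$ and $\|h_0(0)\|_{L^2}=1$.

\begin{theorem}[Size of the lift-up effect]\label{thm:lift}
Let $\beta,\nu>0$ and $\kappa\ge0$. Then
\begin{equation}\label{eq:gain}
\frac16\,\cG_*\le\cG\le3\,\cG_*,\qquad\cG_*:=\min\left\{\frac1\nu,\ \frac1\beta\max\Big\{1,\sqrt{\frac\kappa\nu}\Big\}\right\}.
\end{equation}
Moreover, linearized streaks with zero mean in $z$ satisfy $\|h_0(t)\|_{L^2}\le\e^{-\mu t}\|h_0(0)\|_{L^2}$ and
\begin{equation}\label{eq:u10}
\|u^1_0(t)\|_{L^2}\le\e^{-\mu t}\Big[\|u^1_0(0)\|_{L^2}+\frac2\beta\|h_0(0)\|_{L^2}+\frac{2(\kappa-\nu)_+}{\beta^2}\|h_0(0)\|_{H^3}\Big].
\end{equation}
\end{theorem}

\begin{remark}
In the energy norm, lift-up therefore returns at small Prandtl number $\nu/\kappa$, and it has full strength when $\beta^2\lesssim\nu\kappa$. The same scaling appears in the study of coherent structures in \cite{LEK}. Exponential decay needs the condition on the mean in $z$, because that mean solves a heat equation on $\RR$.
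\end{remark}

Our main result concerns the nonlinear system.

\begin{theorem}[Transition threshold]\label{thm:NL}
Let $\beta>0$, $\Gamma\ge1$ and $\gamma>5/7$. There are $\mu_0,C>0$, depending only on $\beta,\Gamma,\gamma$, with the following property. Suppose that $0<\mu\le\mu_0$, $\Gamma^{-1}\le\nu/\kappa\le\Gamma$, $\nabla\cdot u(0)=0$ and
\[
\eps:=\|f(0)\|_{H^4}\le\mu^\gamma .
\]
Then \eqref{eq:NL} has a unique global solution $f\in C([0,\infty);H^4)$, and for all $t\ge0$
\begin{align}
\|f_{\neq}(t)\|_{L^2}+\jb t\|u^2_{\neq}(t)\|_{L^2}&\le C\eps\,\e^{-\mu^{1/3}t/2},\label{eq:NL1}\\
\|f_0(t)\|_{L^2}^2+\mu\int_0^t\|\nabla f_0\|_{L^2}^2\,\dd s&\le C\eps^2,\label{eq:NL2}\\
\|f(t)\|_{L^\infty}&\le C\eps\mu^{-1/2}|\log\mu|^{1/2}.\label{eq:NL3}
\end{align}
In addition, $\|f_0(t)\|_{H^3}\le C\eps$ for $t\le\mu^{-5/7}$, and $\|f(t)\|_{L^\infty}\to0$ as $t\to\infty$. If also $\eps\le\mu^{13/15}$, then the linear damping rates persist:
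\begin{equation}\label{eq:NL4}
\|\theta_{\neq}(t)\|_{L^2}+\jb t\|u^2_{\neq}(t)\|_{L^2}\le C\eps\,\sfd(\jb t)\,\e^{-\mu^{1/3}t/2}.
\end{equation}
\end{theorem}

\begin{remark}
Note that $5/7<13/15<8/9<11/12$, and that the right side of \eqref{eq:NL3} is small. Chen and Zhang \cite{CZ26} ask whether the three-dimensional damping rates improve with $\beta$. Estimates \eqref{eq:lin} and \eqref{eq:NL4} show that on our domain they do.
\end{remark}

\begin{remark}
We do not know the optimal nonlinear exponent, and we do not reach the value $2/3+$ known on $\TT\times\RR^2$. Unlike \cite{CZDZW}, we prove no dispersive estimate, and after time $\mu^{-5/7}$ we do not claim that higher Sobolev norms of the streak stay of size $\eps$. Giving this up is what allows us to drop the zero-mean condition.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:nonzero} reduces each nonzero mode to a damped oscillator and proves Theorem \ref{thm:lin} and its optimality. Section \ref{sec:zero} proves Theorem \ref{thm:lift}.

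Section \ref{sec:NL} proves Theorem \ref{thm:NL} by comparing two exponentials. The streak stays smooth and small up to a time $T\ll\eps^{-1}$. By then viscosity has made it analytic in $y$ with radius $\sqrt{\mu T}$, as in \cite{FT89}. Near such a streak the nonzero modes decay at the rate $\sqrt{\mu T}$, which is much larger than $\mu^{1/3}$, so they gain a factor $\exp(-c\mu^{1/2}T^{3/2})$. Afterwards the streak may behave in a fully nonlinear way. We show that it can amplify the nonzero modes by at most roughly $\exp(\eps^2/\mu^2)$, which is the factor found by Gallagher \cite{G97} and Iftimie \cite{I99} for perturbations of two-dimensional Navier--Stokes flows. The gain exceeds the loss when $\eps\le\mu^{\gamma}$ with $\gamma>5/7$.

\section{Nonzero modes analysis}\label{sec:nonzero}

\subsection{Notation and conventions}
We write $\|\cdot\|$ for the $L^2$ norm and $\jb\cdot=(1+|\cdot|^2)^{1/2}$. For $\zeta=(k,\eta,l)\in\ZZ\times\RR\times\ZZ$ set
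\[
\xi=\eta-kt,\qquad m=\sqrt{k^2+l^2},\qquad p=m^2+\xi^2,\qquad F(t,\zeta)=(U,\Theta)(t,\zeta)=\hat f(t,k,\xi,l).
\]
Thus $F$ is the Fourier transform of $f$ in the frame moving with the Couette flow. Integrals in $\zeta$ include sums over $k,l$. In this section, implicit constants depend only on $\beta$.

The function $r^{1/2}\sfd(r)$ is nondecreasing, and $\sfd(r)\lesssim\sfd(r')$ for $r\ge r'$. Hence
\begin{equation}\label{eq:d}
\sfd(r)\lesssim\lambda^{1/2}\sfd(r')\qquad\text{whenever }\lambda\ge1\text{ and }r'\le\lambda r.
\end{equation}

\subsection{Symmetric variables}
For $m\neq0$ define
\[
a=\frac{\sqrt p}{m}U^2,\qquad v=\frac{lU^1-kU^3}{m}.
\]
Incompressibility gives $|U|^2=|a|^2+|v|^2$. For the linearized system,
\[
(\de_t+y\de_x-\nu\Delta)\Delta u^2=-\beta(\de_x^2+\de_z^2)\theta,
\]
and the pressure drops out of the equation for $\de_zu^1-\de_xu^3$. Therefore
\begin{equation}\label{eq:sys}
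\de_ta=\frac{k\xi}pa-\frac{\beta m}{\sqrt p}\Theta-\nu pa,\qquad
\de_t\Theta=\frac{\beta m}{\sqrt p}a-\kappa p\Theta,\qquad
\de_tv=-\frac lmU^2-\nu pv .
\end{equation}
We \emph{rescale} by multiplying all unknowns by $\exp(\mu\int_0^tp)$, keeping their names. This replaces $(\nu,\kappa)$ by $(\nu-\mu,\kappa-\mu)$. For $k\ne0$, introduce the new time $\tau$ by $m\sinh\tau=-\xi\sgn k$, so that $m\cosh\tau=\sqrt p$. The rescaled pair $(a,\Theta)$ solves
\begin{equation}\label{eq:osc}
\de_\tau a=-(\tanh\tau+A_\nu\cosh^3\tau)a-b\Theta,\qquad\de_\tau\Theta=ba-A_\kappa\cosh^3\tau\,\Theta
\end{equation}
for $\tau\ge\tau_0$, where
\[
\cosh\tau_0=\frac{|\zeta|}m,\qquad b=\frac{\beta m}{|k|}\ge\beta,\qquad A_\nu=\frac{(\nu-\mu)m^3}{|k|},\qquad A_\kappa=\frac{(\kappa-\mu)m^3}{|k|}.
\]
At least one of $A_\nu,A_\kappa$ is zero.

\subsection{The main decay estimate}
Let $\sfE=(|a|^2+|\Theta|^2)^{1/2}$ and $r_*=\max\{1,A_\nu^{-1/3}\}\in[1,\infty]$.

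\begin{proposition}\label{prop:osc}
For all $\tau\ge\tau_0$, solutions of \eqref{eq:osc} satisfy
\[
|a(\tau)|\lesssim(1+b)\cosh\tau_0\ \sfd(\cosh\tau)\,\sfE(\tau_0),\qquad
|\Theta(\tau)|\lesssim\cosh\tau_0\ \sfd(\min\{\cosh\tau,r_*\})\,\sfE(\tau_0).
\]
\end{proposition}

\begin{proof}
Put $A=A_\nu+A_\kappa$ and $\tau_1=\max\{\tau_0,0\}$. Let $\tau_2\in[\tau_1,\infty]$ be the first $\tau\ge\tau_1$ with $A\cosh^3\tau\ge1$. The terms containing $b$ cancel in $\de_\tau\sfE^2$. Hence $\sfE\cosh\tau$ is nonincreasing for $\tau\le0$, and $\sfE$ is nonincreasing for $\tau\ge0$.

On $[\tau_1,\tau_2]$ we compare with the matrix $B=\left(\begin{smallmatrix}-1&-b\\b&0\end{smallmatrix}\right)$. With $\lambda^2=1/4-b^2$,
\[
\e^{sB}=\e^{-s/2}\Big[\cosh(\lambda s)I+\frac{\sinh(\lambda s)}\lambda\big(B+\tfrac12I\big)\Big].
\]
The bracket is bounded if $b\ge1$. It is $\lesssim\e^{s/2}\sfd(\e^s)$ if $\beta\le b\le1$, since $\lambda^2\le1/4-\beta^2$. Thus $|\e^{sB}|\lesssim D(s):=\sfd(\e^s)$. Note that $D(s)D(s')\le(1+\min\{s,s'\})D(s+s')$.

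Fix a finite $\bar\tau\in(\tau_1,\tau_2]$. At time $s\in[\tau_1,\bar\tau]$, the matrix of \eqref{eq:osc} differs from $B$ by at most $2\e^{-2s}+8\e^{-3(\bar\tau-s)}$. By Duhamel's formula, $Y(\tau)=\sfE(\tau)/D(\tau-\tau_1)$ satisfies
\[
Y(\tau)\lesssim\sfE(\tau_1)+\int_{\tau_1}^\tau\Big[(1+s)\e^{-2s}+(1+\bar\tau-s)\e^{-3(\bar\tau-s)}\Big]Y(s)\,\dd s,\qquad\tau\le\bar\tau .
\]
Gr\"onwall's lemma gives $Y\lesssim\sfE(\tau_1)$. We combine this with the monotonicity for $\tau\le0$ if $\tau_0\le0$, and with \eqref{eq:d} if $\tau_0>0$. In both cases
\begin{equation}\label{eq:early}
\sfE(\tau)\lesssim\cosh\tau_0\ \sfd(\cosh\tau)\,\sfE(\tau_0),\qquad\tau_0\le\tau\le\tau_2 .
\end{equation}

Now let $\tau\ge\tau_2$. If $A_\kappa>0$, then
\[
\tfrac12\de_\tau(\sfE\cosh\tau)^2=\cosh^2\tau\,(\tanh\tau-A\cosh^3\tau)|\Theta|^2\le0 .
\]
Since $r\,\sfd(r)$ is nondecreasing, \eqref{eq:early} extends to all $\tau$.

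If $A_\nu>0$, then $|\Theta(\tau)|\le\sfE(\tau_2)$ and $\cosh\tau_2\ge r_*$, which gives the bound on $\Theta$. The function $Z=|a|\cosh\tau$ satisfies
\[
\de_\tau Z\le-A\cosh^3\tau\,Z+b\cosh\tau\,\sfE(\tau_2).
\]
The right side is nonpositive when $Z\ge b\cosh\tau_2\,\sfE(\tau_2)$. Hence $Z\le(1+b)\cosh\tau_2\,\sfE(\tau_2)$, which gives the bound on $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
We have $(1+b)\cosh\tau_0\lesssim|\zeta|$. From $|k|t\le|\eta|+|\xi|$ and the definition of $A_\nu$,
\begin{equation}\label{eq:ttau}
\jb t\lesssim|\zeta|\cosh\tau,\qquad\jb{t_*}\lesssim|\zeta|\min\{\cosh\tau,r_*\}.
\end{equation}
Recall that $U^2=a/\cosh\tau$. By Proposition \ref{prop:osc} and \eqref{eq:d}, the rescaled unknowns obey
\[
\frac{|a|}{\sfd(\jb t)}+\frac{\jb t|U^2|}{\sfd(\jb t)}+\frac{|\Theta|}{\sfd(\jb{t_*})}\lesssim|\zeta|^{5/2}|F(0)|.
\]
Since $\sfd(\jb t)/\jb t$ is integrable, also $|v|\le|v(0)|+\int_0^\infty|U^2|\,\dd t\lesssim|\zeta|^{5/2}|F(0)|$. It remains to undo the rescaling, using
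\begin{equation}\label{eq:intp}
\int_0^tp\,\dd s=m^2t+t\Big(\eta-\frac{kt}2\Big)^2+\frac{k^2t^3}{12}\ge t+\frac{t^3}{12},
\end{equation}
and to apply Plancherel's theorem.
\end{proof}

\subsection{Optimality}
Let $S(t)$ be the linearized solution operator on nonzero modes, normed from $H^{5/2}$ to $L^2$.

\begin{proposition}\label{prop:opt}
Let $\beta>0$.
\begin{enumerate}
\item[(i)] For all $\nu,\kappa\ge0$, $t^{-3}\log\|S(t)\|\to-\mu/12$ as $t\to\infty$.
\item[(ii)] If $\kappa=0$ and $0\le\nu\le1$, the $\theta$-component of $S(t)$ has norm $\gtrsim\sfd(\jb{t_*})$ for all $t\geq0$.
\item[(iii)] If $\nu=\kappa=0$, the norm of the $u^2$-component is not $o(\sfd(t)/t)$, and that of the $u^3$-component does not tend to zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:lin} and \eqref{eq:intp}, it suffices to find, for $k=1$, a fixed $l$ and all $\eta$, unit data whose rescaled solution stays bounded below. One then localizes to $|\eta-t/2|\le1$.

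If $\nu\le\kappa$, take $l=0$ and only $U^3$ nonzero; the rescaled solution is constant. If $\nu>\kappa$, take $U(0)=0$ and $\Theta(0)=1$. The rescaled $Q=pU^2$ and $\Theta$ satisfy
\[
\de_tQ=-\beta m^2\Theta-(\nu-\kappa)pQ,\qquad\de_t\Theta=\beta Q/p.
\]
Hence $|Q|\le\beta\sup|\Theta|/(\nu-\kappa)$. Since $\int\dd t/p\le\pi/m$, we get $|\Theta-1|\le1/3$ as soon as $m\ge4\pi\beta^2/(\nu-\kappa)$.

(ii) Take $k=1$, $l=0$ and $\eta\in[-2,-1]$, so that $\tau_0\approx1$ and $\cosh\tau\approx\jb t$. With primes denoting $\de_\tau$,
\[
\Theta''+c\,\Theta'+\beta^2\Theta=0,\qquad c=\tanh\tau+\nu\cosh^3\tau .
\]
Let $\hat\tau\le\infty$ be the first time $\geq\tau_0$ at which $\nu\cosh^3\tau\ge30\beta^2$, and put $\bar\tau=\min\{\tau,\hat\tau\}$. Then $\e^{\bar\tau}\approx\jb{t_*}$ and $\int_{\tau_0}^{\bar\tau}c=\bar\tau+O(1)$. We claim that some real unit datum gives
\begin{equation}\label{eq:claim}
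\Theta(\bar\tau)\gtrsim\sfd(\e^{\bar\tau}),\qquad|\Theta'(\bar\tau)|\le\tfrac12c(\bar\tau)\Theta(\bar\tau).
\end{equation}

For $\beta>1/2$, the propagator up to $\bar\tau$ has determinant $\approx\e^{-\bar\tau}$ and, by Proposition \ref{prop:osc}, norm $\lesssim\e^{-\bar\tau/2}$. Both singular values are therefore $\approx\e^{-\bar\tau/2}$, and we choose the datum for which $\Theta'(\bar\tau)=0$.

For $\beta\le1/2$, take $\Theta(\tau_0)=1$ and $\Theta'(\tau_0)=0$. The function $\phi=\Theta\exp(\frac12\int_{\tau_0}^\tau c)$ solves $\phi''=(c'/2+c^2/4-\beta^2)\phi$. The coefficient is at least $1/4-\beta^2$, and $\phi'(\tau_0)\gtrsim1$. So $\phi$ is increasing and $\phi\gtrsim\e^{\tau/2}\sfd(\e^\tau)$. Positivity of $\Theta$ and its equation give $\Theta'\le0$, while $\phi'\ge0$ gives $\Theta'\ge-c\Theta/2$. This proves \eqref{eq:claim}.

If $\tau>\hat\tau$, we use that $c$ is increasing, so that $(|\Theta'|/c)'\le-|\Theta'|+\beta^2|\Theta|/c$. Since $\beta^2\int_{\hat\tau}^\infty c^{-1}\le1/10$,
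\[
\int_{\hat\tau}^\tau|\Theta'|\le\tfrac12\Theta(\hat\tau)+\tfrac1{10}\sup_{[\hat\tau,\tau]}|\Theta|.
\]
Hence $\Theta(\tau)\ge\Theta(\hat\tau)/3$, and (ii) follows.

(iii) Here $\Theta(t)=-\beta\int_t^\infty U^2\,\dd s$, so a faster rate for $u^2$ would contradict (ii). For $l=0$, $U^3$ is constant.
\end{proof}

\section{Zero modes analysis}\label{sec:zero}
Let $k=0$. If $l=0$, then $U^2=0$ and the other components solve heat equations. If $l\ne0$, then $p=\eta^2+l^2\ge1$ is constant and $\sfE=|(U^2,U^3,\Theta)|$. With $\omega=\beta|l|/\sqrt p$ we have $\beta U^2=\omega a$ and
\begin{equation}\label{eq:zero}
\de_ta=-\omega\Theta-\nu pa,\qquad\de_t\Theta=\omega a-\kappa p\Theta,\qquad\de_tU^1=-U^2-\nu pU^1 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:lift}}
Clearly $\sfE(t)\le\e^{-\mu pt}\sfE(0)$. This gives the bound on $h_0$ and, through the equation for $U^1$, also $\cG\le1/\nu$. Next rescale by $\e^{\mu pt}$ and let $\delta=|\nu-\kappa|p$.

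If $\nu\ge\kappa$, then
\[
U^1(t)=\e^{-\delta t}U^1(0)-\frac1\beta\int_0^t\e^{-\delta(t-s)}\de_s\Theta\,\dd s .
\]
After an integration by parts, the integral is at most $2\sfE(0)$ in modulus. If $\kappa>\nu$, then
\[
U^1(t)=U^1(0)-\frac1\beta\Big[\Theta(t)-\Theta(0)+\delta\int_0^t\Theta\,\dd s\Big].
\]
The energy identity gives $\delta\int_0^t|\Theta|^2\le\sfE(0)^2/2$, and the equation for $a$ gives $\omega\int_0^t\Theta=a(0)-a(t)$. In the original variables, both cases are covered by
\[
|U^1(t)|\le\e^{-\mu pt}\left[|U^1(0)|+\frac{\sfE(0)}\beta\left(2+\min\Big\{\sqrt{\tfrac12(\kappa-\nu)_+pt},\ \frac{2(\kappa-\nu)_+p^{3/2}}{\beta}\Big\}\right)\right].
\]
The second entry of the minimum yields \eqref{eq:u10}. The first yields the upper bound in \eqref{eq:gain}, because $\sqrt s\,\e^{-s}\le1$.

For the lower bound take $l=1$, $a(0)=1$ and $\Theta(0)=U^1(0)=0$ in \eqref{eq:zero}. Concentrating the data in $\eta$ shows that $\cG\ge\sup_t|U^1(t)|$. Hence, for every $\lambda>0$,
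\[
\cG\ge\lambda\left|\int_0^\infty\e^{-\lambda t}U^1\,\dd t\right|
=\frac{\lambda\,p^{-1/2}}{\lambda+\nu p}\left(\lambda+\nu p+\frac{\beta^2}{p(\lambda+\kappa p)}\right)^{-1}.
\]
If $\lambda\ge\nu p$ and $\beta^2\le p\lambda(\lambda+\kappa p)$, the right side is at least $1/(6\lambda\sqrt p)$. The choice $p=1$, $\lambda=\max\{\nu,\beta\}$ gives $6\cG\ge\min\{\nu^{-1},\beta^{-1}\}$. For $\kappa>0$, the choice $p^3=\max\{1,\beta^2/(\nu\kappa)\}$, $\lambda=\nu p$ gives $6\cG\ge\min\{\nu^{-1},\beta^{-1}\sqrt{\kappa/\nu}\}$. \qed

\section{Nonlinear analysis}\label{sec:NL}
From now on constants depend on $\beta,\Gamma,\gamma$, the number $\mu$ is small in terms of these, and $\eps>0$. We fix
\[
T_0=\mu^{-2/5},\qquad T=\mu^{-5/7},\qquad\rho_0=\mu^{1/3},\qquad\rho_1=\mu^{1/7}.
\]
System \eqref{eq:NL} is the linearized system forced by $\cN(f,f)$. Here $\cN(f,g)=-\mathbb P\nabla\cdot(u\otimes g)$, where $u$ is the velocity part of $f$ and the Leray projection $\mathbb P$ acts on the velocity components. We use the same symbol on the Fourier side.

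In convolutions we write $\zeta=\zeta'+\zeta''$, and primes indicate the frequency at which a quantity is evaluated. We have
\begin{equation}\label{eq:N}
|\cN(F,G)(\zeta)|\lesssim\int\big(m|F(\zeta')|+|\xi||U^2(\zeta')|\big)|G(\zeta'')|\,\dd\zeta',\qquad|U^2|\le\frac m{\sqrt p}|F|.
\end{equation}

\subsection{The energy functional and the multipliers}
Let $c_0=\beta^2\nu\kappa/(\nu+\kappa)^2$. For $m\ne0$ define
\[
|F|_*^2=|a|^2+|\Theta|^2+c_0|\Pi|^2,\qquad\Pi=v+\frac l{\beta m}\Theta .
\]
Then $|F|_*\approx|F|$. The quantity $\Pi$ is a normalized linearized potential vorticity; compare \cite{Y26} and, for streaks, \cite{CZDZW,CZ26}. When $k=0$,
\begin{equation}\label{eq:star0}
|F|_*^2=|U^2|^2+|U^3|^2+|\Theta|^2+c_0|U^1+\Theta/\beta|^2 .
\end{equation}
For $m=0$ we take \eqref{eq:star0} as the definition, with $\Pi=U^1+\Theta/\beta$.

We use two multipliers in the spirit of \cite{BGM17}. For $k\ne0$ let $s=\xi\sgn k$ and $\Lambda=(16|k|/\mu)^{1/3}$, and set
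\[
\chi=\begin{cases}0,&s\le0,\\ \min\{s,\Lambda^2/s\},&s>0,\end{cases}\qquad w=\sqrt{1+\chi^2/m^2}.
\]
The function $\chi$ is $1$-Lipschitz in $\xi$, with $\chi\le|\xi|$ and $\chi|\xi|\le\Lambda^2$. For $k=0$ put $\chi=0$ and $w=1$. For $\rho>0$ and $k\neq0$ let
\[
\Xi_\rho=\sqrt{8\rho/\mu},\qquad\Phi_\rho=\rho\max\{-\Xi_\rho,\min\{s,\Xi_\rho\}\},\qquad W_\rho=w\,\e^{\Phi_\rho}.
\]
We have $|\Phi_\rho|\le\rho\Xi_\rho$, and
\begin{equation}\label{eq:Phi}
\rho_0\Xi_{\rho_0}=\sqrt8,\qquad\rho_1\Xi_{\rho_1}=\sqrt8\,\mu^{-2/7}.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $F$ solve the linearized system with a forcing $N$ whose velocity part is divergence free. Then, for every $\rho>0$,
\begin{align*}
\de_t\big(W_\rho|F|_*\big)+\Big(\rho+\frac\mu4p\Big)W_\rho|F|_*&\le CW_\rho|N|&&\text{if }k\ne0,\\
\de_t|F|_*+\frac\mu2p|F|_*&\le C|N|&&\text{if }k=0 .
\end{align*}
\end{lemma}

\begin{proof}
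Without forcing, \eqref{eq:sys} gives $|\de_t\Pi+\nu p\Pi|\le|\nu-\kappa|p|\Theta|/\beta$. This also holds for $m=0$. By the choice of $c_0$,
\[
c_0\frac{|\nu-\kappa|}\beta|\Theta||\Pi|\le\frac12\big(\kappa|\Theta|^2+c_0\nu|\Pi|^2\big).
\]
With the forcing included, it follows that
\[
\de_t|F|_*\le\Big(\frac{|k|s_+}p-\frac\mu2p\Big)|F|_*+C|N|,
\]
where the first term is absent if $k=0$.

Let $k\ne0$, so that $\de_ts=-|k|$. The sum $\de_tw/w+|k|s_+/p$ vanishes for $s<\Lambda$. For $s>\Lambda$ it is at most $2|k|/s\le\mu p/8$. Finally $\de_t\Phi_\rho\le-\rho+\mu p/8$, because $\de_t\Phi_\rho=-\rho|k|$ for $|s|<\Xi_\rho$, while $\mu p/8\ge\rho$ otherwise.
\end{proof}

\subsection{The mixing phase}
Let $E=\e^{\rho_0t}$ if $k\ne0$ and $E=1$ if $k=0$. Define
\[
Z_F=Ew|F|,\qquad X_F(\zeta)=\sup_{t\le T_0}Z_F+\mu\int_0^{T_0}pZ_F\,\dd t,\qquad\|F\|_X=\|\jb\zeta^3X_F\|_{L^2_\zeta}.
\]

\begin{proposition}\label{prop:mix}
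System \eqref{eq:NL} has a solution on $[0,T_0]$ with $\|F\|_X\lesssim\eps$. If $F^{\rm lin}$ is the linearized solution with the same datum, then $\|F-F^{\rm lin}\|_X\lesssim\mu^{-7/10}\eps^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:energy} with $\rho=\rho_0$ and \eqref{eq:Phi}, a solution with forcing $N$ satisfies
\begin{equation}\label{eq:Xlin}
X_F\lesssim\jb\zeta|F(0)|+\int_0^{T_0}Ew|N|\,\dd t .
\end{equation}
We claim that
\begin{equation}\label{eq:bil}
\int_0^{T_0}Ew|\cN(F,G)|\,\dd t\lesssim\mu^{-7/10}\int\min\{\jb{\zeta'},\jb{\zeta''}\}X_F(\zeta')X_G(\zeta'')\,\dd\zeta' .
\end{equation}
Since $w\le1+\chi/m$ and $\chi\le|\xi|$, the integrand in \eqref{eq:N}, multiplied by $w$, is at most a constant times
\begin{equation}\label{eq:two}
\sqrt p\,|F(\zeta')||G(\zeta'')|+\frac{\chi|\xi|}m|U^2(\zeta')||G(\zeta'')| ,
\end{equation}
and the second term occurs only for $k\neq0$. We have $E\le E'E''$ and $\sqrt p\le\sqrt{p'}+\sqrt{p''}$. By Cauchy--Schwarz,
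\begin{equation}\label{eq:CS}
\int_0^{T_0}\sqrt p\,Z_F\,\dd t\le\sqrt{T_0/\mu}\,X_F=\mu^{-7/10}X_F .
\end{equation}
This bounds the first term in \eqref{eq:two}. For the second there are two cases.

If $k'\ne0$, we use $\chi|\xi|\le\Lambda^2\lesssim|k|\mu^{-2/3}$ and
\[
\int_0^{T_0}\frac{m'}{\sqrt{p'}}\,\dd t\le\frac{m'}{|k'|}\int_0^{T_0}\frac{\dd t}{\jb{t-\eta'/k'}}\lesssim\frac{m'}{|k'|}|\log\mu| .
\]
This produces the factor $\mu^{-2/3}|\log\mu|\le\mu^{-7/10}$, multiplied by
\[
\frac{|k|m'}{m|k'|}\le\min\Big\{m',\frac{|k|}{|k'|}+m''\Big\}\lesssim\min\{\jb{\zeta'},\jb{\zeta''}\}.
\]

If $k'=0$, then $\chi\le\chi''+|\zeta'|$ and $|U^2(\zeta')|\le m'|F(\zeta')|/|\zeta'|$. Moreover
\[
\frac\chi m\,\frac{m'}{|\zeta'|}\le w''\,\frac{m''+m'}m\lesssim w''\min\{\jb{\zeta'},\jb{\zeta''}\}.
\]
We conclude with $|\xi|\le\sqrt{p'}+\sqrt{p''}$ and \eqref{eq:CS}. This proves \eqref{eq:bil}.

Since $\|\jb\zeta X_F\|_{L^1}\lesssim\|F\|_X$, estimates \eqref{eq:Xlin} and \eqref{eq:bil} show that the Duhamel term is a bilinear map of norm $\lesssim\mu^{-7/10}$ for $\|\cdot\|_X$. Also $\|F^{\rm lin}\|_X\lesssim\eps$. As $7/10<5/7$, the contraction principle applies.
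\end{proof}

\subsection{Interaction of nonzero modes with a streak}
The next estimate asks for barely more than one derivative of the streak. Put
\[
g_\rho=\big\|m^{1/2}W_\rho|F_{\neq}|_*\big\|_{L^2_\zeta},\qquad\psi_\rho(\eta)=\min\{|\eta|,2\Xi_\rho\}.
\]

\begin{lemma}\label{lem:streak}
Let $0<\delta<1$ and $N_1=\cN(F_0,F_{\neq})+\cN(F_{\neq},F_0)$. Then
\[
\big\|p^{-1/2}m^{1/2}W_\rho N_1\big\|\le C_\delta\big\|\e^{\rho\psi_\rho(D_y)}f_0\big\|_{H^{1+\delta}}\,g_\rho .
\]
\end{lemma}

\begin{proof}
Fix $k\ne0$. Let $\zeta'=(0,\eta',l')$ be the frequency of the streak, so that $k''=k$. We have $|\Phi_\rho-\Phi_\rho''|\le\rho\psi_\rho(\eta')$, which accounts for the exponential weight.

The function $q=mw=\sqrt{m^2+\chi^2}$ satisfies $m\le q\le\sqrt p$ and $q\le q''+|\zeta'|$. By \eqref{eq:N}, the remaining kernel is bounded by
\[
K=\frac q{q''}\sqrt{\frac{m''}m}\left[\frac m{\sqrt p}+\frac{m'}{|\zeta'|}+\frac{m''}{\sqrt{p''}}\right].
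\]
Let $J=\sqrt{m/m''}+\sqrt{m''/m}$. The first term of $K$ is at most $J$, since $q\le\sqrt p$ and $q''\ge m''$. For the other two we use $q/q''\le1+|\zeta'|/m''$. The second is at most $J+m'/\sqrt{mm''}\le2J$. The third is at most $\sqrt{m''/m}\,(1+|\zeta'|/\sqrt{p''})$. Since $|m-m''|\le|\zeta'|$, we obtain
\[
K\lesssim1+\frac{|\zeta'|^{1/2}}{(m'')^{1/2}}+\frac{|\zeta'|^{1/2}}{m^{1/2}}+\frac{|\zeta'|\,\mathbf 1_{\sqrt{p''}\le|\zeta'|}}{m^{1/2}(p'')^{1/4}}=:K_1+K_2+K_3+K_4 .
\]

By duality and Cauchy--Schwarz, it suffices to check the following for each $j$. With one of the three frequencies held fixed, $K_j\jb{\zeta'}^{-1-\delta}$ is bounded in $L^2(\RR\times\ZZ)$, uniformly in that frequency and in $k$.

For $K_1$ this is clear. For $K_2$, fix $\zeta$ and integrate in $\eta'$. The squared norm is
\[
\lesssim\sum_{l'}\jb{l'}^{-2\delta}\jb{l-l'}^{-1}\lesssim1
\]
by H\"older's inequality. For $K_3$, fix $\zeta''$ and argue in the same way. For $K_4$, fix $\zeta'$. The squared norm is at most
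\[
\jb{\zeta'}^{-2\delta}\sum_{|l|\le2|\zeta'|}\frac1{\jb l}\int_{|\xi''|\le|\zeta'|}\frac{\dd\xi''}{\jb{\xi''}}\lesssim1 .
\]
Summing the squares over $k$ finishes the proof.
\end{proof}

\subsection{The bootstrap and the streak}
By the usual local theory, \eqref{eq:NL} has a unique maximal $H^4$ solution, which continues as long as its $H^1$ norm is bounded. It agrees with the solution of Proposition \ref{prop:mix} on $[0,T_0]$. Suppose that it exists on $[0,t_1]$, $t_1\geq T_0$, with
\begin{equation}\label{eq:boot}
\|f(t)\|_{H^1}\le\eps/\mu\quad\text{on }[0,t_1],\qquad\|f_{\neq}(t)\|\le\eps\,\e^{-\rho_0t/2}\quad\text{on }[T_0,t_1].
\end{equation}
For $t\ge T_0$ we have $\rho_0t\ge\mu^{-1/15}$, so a factor $\e^{-c\rho_0t}$ absorbs any fixed power of $\mu^{-1}$ or $t$. In particular, Proposition \ref{prop:mix} gives \eqref{eq:boot} for $t_1=T_0$, with strict inequalities.

Write $\tilde u=(u_0^2,u_0^3)$ and $R=\cN(f_{\neq},f_{\neq})_0$. The streak solves the linearized system forced by $R-\mathbb P(\tilde u\cdot\nabla f_0)$.

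\begin{lemma}\label{lem:boot}
Assume \eqref{eq:boot}. There is an absolute constant $n\geq1$ such that, for $t\in[T_0,t_1]$,
\begin{gather}
\|f\|_{H^4}\le\mu^{-n}\eps,\qquad\|f_{\neq}\|_{H^2}+\|R\|_{H^3}\le\mu\eps\,\e^{-\rho_0t/5},\label{eq:b1}\\
\|f_0\|^2+\mu\int_0^t\|\nabla f_0\|^2\,\dd s\lesssim\eps^2,\qquad\|\nabla\tilde u\|\lesssim\eps\mu^{-1/2},\qquad\|\nabla f_0\|\lesssim\eps\mu^{-11/14}.\label{eq:b2}
\end{gather}
If in addition $t\le2T$, then with $r(t)=\rho_1t/T$ and $\psi=\psi_{\rho_1}$,
\begin{equation}\label{eq:b3}
\big\|\e^{r(t)\psi(D_y)}f_0(t)\big\|_{H^3}\lesssim\eps .
\end{equation}
\end{lemma}

\begin{proof}
The product estimate $\|f\otimes f\|_{H^4}\lesssim\|f\|_{L^6}\|f\|_{W^{4,3}}$ and Sobolev embedding give
\[
\ddt\|f\|_{H^4}^2+2\mu\|f\|_{H^5}^2\lesssim\|f\|_{H^4}^2+\|f\|_{H^1}\|f\|_{H^{9/2}}\|f\|_{H^5}.
\]
By \eqref{eq:boot} and interpolation between $L^2$ and $H^5$, the right side is at most $\mu\|f\|_{H^5}^2+\mu^{-n}\eps^2$ for an absolute $n$. This yields the first bound in \eqref{eq:b1}. The second follows from
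\[
\|f_{\neq}\|_{H^2}\le\|f_{\neq}\|^{1/2}\|f\|_{H^4}^{1/2},\qquad\|R\|_{H^3}\lesssim\|f_{\neq}\|_{H^2}\|f\|_{H^4}.
\]

Let $\|\cdot\|_*$ be the $L^2$ norm defined by \eqref{eq:star0}. This form has constant coefficients. It is Euclidean in the components $(u^2,u^3)$ on which $\mathbb P$ acts, and it does not couple them to the others. Hence the transport term drops out of the energy estimate, and Lemma \ref{lem:energy} gives
\[
\ddt\|f_0\|_*^2+\mu\|\nabla f_0\|_*^2\lesssim\|R\|\|f_0\|.
\]
Since $\|f_0\|_{H^3}\lesssim\eps$ on $[0,T_0]$, the first bound in \eqref{eq:b2} follows.

The vorticity $\Omega=\de_yu_0^3-\de_zu_0^2$ is transported by $\tilde u$, diffused, and forced by $\beta\de_z\theta_0$ and by the curl of $R$. Thus $\ddt\|\Omega\|^2\lesssim\|\nabla f_0\|^2+\|R\|_{H^1}^2$. As $\|\Omega\|=\|\nabla\tilde u\|$, this gives the second bound. Next, by Ladyzhenskaya's inequality,
\[
\ddt\|\nabla f_0\|_*^2+\mu\|\nabla^2f_0\|_*^2\lesssim\|\nabla\tilde u\|\|\nabla f_0\|\|\nabla f_0\|_{H^1}+\|R\|_{H^1}\|\nabla f_0\|,
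\]
and therefore
\begin{equation}\label{eq:H1}
\ddt\|\nabla f_0\|_*^2\le C(1+\eps^2\mu^{-2})\|\nabla f_0\|^2+C\|R\|_{H^1}^2 .
\end{equation}
We integrate this using the first bound in \eqref{eq:b2} and $\eps^2\mu^{-2}\le\mu^{-4/7}$, and obtain the third.

For \eqref{eq:b3}, let $M=\jb\zeta^3\e^{r\psi(\eta)}$, $Y=\|Mf_0\|_*$ and $D=\|\nabla Mf_0\|_*$. Since $\psi$ is subadditive and $1$-Lipschitz,
\[
|M(\zeta)-M(\zeta'')|\lesssim\e^{r\psi(\eta')+r\psi(\eta'')}\Big[\jb{\zeta'}^3+|\zeta'|\jb{\zeta''}^2+r|\zeta'|\jb{\zeta''}^3\Big].
\]
In two dimensions $\jb\zeta^{-2}\in L^2$, so Young's inequality gives $\|[M,\tilde u\cdot\nabla]f_0\|\lesssim Y^2+rYD$. Consequently
\[
Y\dot Y+\frac\mu2D^2\le\dot r\,YD+C\big(Y^3+rY^2D+Y\|MR\|\big).
\]
Our parameters satisfy $\dot r^2/\mu=1/T$ and $r^2/\mu\le4T$. Hence
\[
\dot Y\le C\big(T^{-1}+Y+TY^2\big)Y+C\|MR\| .
\]
By \eqref{eq:Phi}, $r\psi\le6\mu^{3/7}t$. This is at most $1$ at $t=T_0$, and at most $\rho_0t/10$ for all $t$. So $Y(T_0)\lesssim\eps$, and $\int_{T_0}^t\|MR\|\,\dd s\lesssim\eps$ by \eqref{eq:b1}. As long as $TY\le1$, Gr\"onwall's lemma on $[T_0,2T]$ gives $Y\lesssim\eps$. Since $T\eps\le\mu^{\gamma-5/7}$ is small, the condition $TY\le1$ persists by continuity.
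\end{proof}

\subsection{Proof of Theorem \ref{thm:NL}}
Assume \eqref{eq:boot}, and fix $\delta\in(0,1)$ with $2n\delta\le\gamma-5/7$. We have $p^{-1/2}m^{1/2}w\le1$, $\|f_{\neq}\|\lesssim\e^{\rho\Xi_\rho}g_\rho$, and
\[
\|\cN(f_{\neq},f_{\neq})\|\lesssim\|f_{\neq}\|_{H^2}\|f_{\neq}\|_{H^1}\lesssim\mu^{-n}\|f_{\neq}\|^{5/4}.
\]
Multiply the first inequality of Lemma \ref{lem:energy} by $mW_\rho|F|_*$ and integrate in $\zeta$. Using Lemma \ref{lem:streak} and absorbing one factor into the dissipation, we find on $[T_0,t_1]$
\begin{equation}\label{eq:g}
\dot g_\rho\le\big(-\rho+C\mu^{-1}\sfK_\rho^2\big)g_\rho,\qquad
\sfK_\rho=\big\|\e^{\rho\psi_\rho(D_y)}f_0\big\|_{H^{1+\delta}}+\mu^{-n}\e^{2\rho\Xi_\rho}\|f_{\neq}\|^{1/4}.
\end{equation}
We apply this on three time intervals, each intersected with $[T_0,t_1]$.

\emph{Step 1: $T_0\le t\le2T$, with $\rho=\rho_0$.} By \eqref{eq:Phi}, \eqref{eq:boot} and \eqref{eq:b3}, $\sfK_{\rho_0}\lesssim\eps+\mu$. Hence $\mu^{-1}\sfK_{\rho_0}^2\lesssim\mu^{3/7}\ll\rho_0$. Proposition \ref{prop:mix} gives $g_{\rho_0}(T_0)\lesssim\eps\,\e^{-\rho_0T_0}$, and so
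\begin{equation}\label{eq:goal}
g_{\rho_0}(t)\lesssim\eps\,\e^{-3\rho_0t/4}.
\end{equation}

\emph{Step 2: $T\le t\le2T$, with $\rho=\rho_1$.} Now $r(t)\ge\rho_1$, so \eqref{eq:b3} bounds the first term of $\sfK_{\rho_1}$ by $C\eps$. The second term is at most
\[
\mu^{-n}\exp\big(6\mu^{-2/7}-\tfrac18\mu^{-8/21}\big)\le\mu,
\]
because $\rho_0T=\mu^{-8/21}$ and $8/21>2/7$. Thus $\dot g_{\rho_1}\le-\frac34\rho_1g_{\rho_1}$. The ratio of $g_{\rho_0}$ and $g_{\rho_1}$, in either order, is at most $C\exp(3\mu^{-2/7})$. Since $\rho_1T=\mu^{-4/7}$, we conclude that if $t_1\ge2T$, then
\begin{equation}\label{eq:tiny}
g_{\rho_0}(2T)\le\eps\exp\big(-\tfrac12\mu^{-4/7}\big).
\end{equation}

\emph{Step 3: $t\ge2T$, with $\rho=\rho_0$.} Splitting frequencies at $\mu^{-n}$ and using \eqref{eq:b1} and \eqref{eq:b2},
\[
\|f_0\|_{H^{1+\delta}}\lesssim\mu^{-n\delta}\|f_0\|_{H^1}+\mu^{2n}\|f_0\|_{H^4}\lesssim\mu^{-n\delta}\big(\eps+\|\nabla f_0\|\big).
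\]
The second term of $\sfK_{\rho_0}$ is again at most $\mu$. By \eqref{eq:b2} and the choice of $\delta$,
\[
\mu^{-1}\int_{2T}^t\sfK_{\rho_0}^2\,\dd s\lesssim\mu^{3/7}(t-2T)+\mu^{\gamma-5/7}\mu^{-4/7}.
\]
Together with \eqref{eq:g} and \eqref{eq:tiny}, this gives
\[
g_{\rho_0}(t)\le\eps\exp\big(-\tfrac14\mu^{-4/7}-\tfrac34\rho_0(t-2T)\big).
\]
Since $\rho_0T\ll\mu^{-4/7}$, estimate \eqref{eq:goal} holds on all of $[T_0,t_1]$.

\emph{Conclusion.} We have $\|f_{\neq}\|\lesssim g_{\rho_0}$. Hence \eqref{eq:goal}, \eqref{eq:b1} and \eqref{eq:b2} improve both inequalities in \eqref{eq:boot} by a factor $2$. The solution is therefore global, and all the estimates above hold with $t_1=\infty$. Proposition \ref{prop:mix} and Lemma \ref{lem:boot} give \eqref{eq:NL2} and the $H^3$ bound on $f_0$.

For $t\ge T_0$, both \eqref{eq:NL1} and \eqref{eq:NL4} follow from \eqref{eq:goal}. For $t\le T_0$, recall from \eqref{eq:ttau} that $\jb t|U^2|\lesssim|\zeta||F|$ when $k\neq0$. Then Proposition \ref{prop:mix} gives \eqref{eq:NL1}. If $\eps\le\mu^{13/15}$, it also shows that $F-F^{\rm lin}$ contributes at most
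\[
C\eps\mu^{1/6}\e^{-\rho_0t}\lesssim\eps\jb t^{-1/2}\e^{-\rho_0t/2}
\]
to the left side of \eqref{eq:NL4}. The contribution of $F^{\rm lin}$ is bounded by Theorem \ref{thm:lin}, because $\nu\le\Gamma\mu$ implies $\sfd(\jb{t_*})\lesssim\jb{\rho_0t}^{1/2}\sfd(\jb t)$.

It remains to prove the $L^\infty$ statements. For $t\le2T$ we have $\|f\|_{L^\infty}\lesssim\eps$, by Proposition \ref{prop:mix}, \eqref{eq:b1} and \eqref{eq:b3}. Let $t\ge2T$. The part $f_{\neq}$ is controlled by \eqref{eq:b1}. Splitting frequencies at $\mu^{-n}$ and using \eqref{eq:b2} gives $\|\tilde u\|_{L^\infty}\lesssim\eps\mu^{-1/2}|\log\mu|^{1/2}$.

The functions $u_0^1$ and $\theta_0$ solve advection--diffusion equations on $\RR\times\TT$, with the divergence-free drift $\tilde u$ and with sources of size $O(\eps)$ in $L^2$. By Nash's estimate \cite{N58}, the propagator over a time $s\le1$ maps $L^2$ to $L^\infty$ with norm $\lesssim(\mu s)^{-1/2}$, uniformly in the drift. Duhamel's formula on $[t-1,t]$ bounds both functions by $C\eps\mu^{-1/2}$. This proves \eqref{eq:NL3}.

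Finally, $\|\nabla f_0\|^2$ is integrable in time, and so is the right side of \eqref{eq:H1}. Hence $\|\nabla f_0(t)\|\to0$. Interpolating with \eqref{eq:b1} gives $\|f(t)\|_{L^\infty}\to0$. \qed

\end{document}
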